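\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\newtheorem*{examples}{Examples}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\N{\mathcal N}

\begin{document}

\title[Singular integrals associated to hypersurfaces]
{Singular Integrals Associated to Hypersurfaces:\\ $L^2$ Theory without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When is the singular integral with kernel $K$ along the graph of $\varphi(\psi(t))$ bounded on $L^2$ for every $C^1$ function $\varphi$? Wainger, Wright and Ziesler answered this for smooth $K$ and convex $\psi$ of finite type. We answer it for kernels of class $L\log L$, for every real analytic $\psi$, and for every smooth $\psi$ whose Taylor series is not a power series in a single linear form. The answer depends only on the lowest order term of $\psi$, and the restriction on the Taylor series is sharp. For the convex non-flat functions that it excludes, we find a geometric condition which is necessary and sufficient for the same answer to hold for all smooth kernels.
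\end{abstract}
\maketitle

\section{Introduction}

This paper concerns $L^2$ estimates for singular integrals along hypersurfaces in $\R^n$, $n\ge3$, which may be arbitrarily flat at the origin. Put $d=n-1$, let $S$ be the unit sphere of $\R^d$, and let
$$
K(t)=\frac{\Omega(t/|t|)}{|t|^{d}},\qquad \Omega\in L\log L(S),\qquad \int_S\Omega\,d\omega=0 .
$$
We call $K$ smooth if $\Omega\in C^\infty(S)$. Let $\psi\in C^\infty(\R^d)$ and $\varphi\in C^1(\R)$ be real and vanish at the origin. For $f\in C^1_c(\R^n)$ define
$$
Hf(x)=\lim_{\epsilon\to0}\int_{\epsilon\le|t|\le1}f(x-\Gamma(t))K(t)\,dt,\qquad \Gamma(t)=\big(t,\varphi(\psi(t))\big).
$$
We say that $(\psi,K)$ is \emph{admissible} if $H$ is bounded on $L^2(\R^n)$ for every such $\varphi$. This depends only on the germ of $\psi$ at the origin.

The pair $(|t|^2,K)$ is admissible for all smooth $K$ \cite{KWWZ}, although $H$ may then be unbounded on $L^p$ for $p\ne2$ \cite{SWWZ1}. Wainger, Wright and Ziesler \cite{WWZ} found all admissible pairs with $K$ smooth and $\psi$ convex of finite type, $\nabla\psi(0)=0$. If the directions in which $\psi$ vanishes to more than the minimal order form a subspace of codimension at least two, every $K$ is allowed. If they form a hyperplane, $K$ must have mean zero on each side of it. The $L^p$ theory for the same class of $\psi$ is developed in \cite{SWWZ2}. Rough kernels have been studied on surfaces of revolution, where even $\Omega\in H^1(S)$ can be treated; see \cite{LPY} and \cite{Sa}.

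Our aim is to remove the hypotheses of convexity and finite type, along with the smoothness of $K$. If $\psi$ is not flat, that is, if its Taylor series at the origin is not zero, write
$$
\psi(t)=P(t)+O(|t|^{\ell+1}),
$$
where $P\neq0$ is a homogeneous polynomial of degree $\ell\ge1$.

\begin{theorem}\label{T1}
Suppose $P$ is not a constant multiple of a power of a linear form. Then $(\psi,K)$ is admissible if and only if
\begin{equation}\label{c1}
\int_{S\cap\{P>0\}}\Omega\,d\omega=\int_{S\cap\{P<0\}}\Omega\,d\omega=0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Suppose $P(t)=c\,(v\cdot t)^\ell$. If $(\psi,K)$ is admissible, then
\begin{equation}\label{c2}
\int_{S\cap\{v\cdot\omega>0\}}\Omega\,d\omega=0 .
\end{equation}
The converse holds if $\psi$ is real analytic, and also if the Taylor series of $\psi$ is not a power series in $v\cdot t$.
\end{theorem}

\begin{remarks}\
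\begin{itemize}
\item[(1)] These results contain Theorems 1 and 2 of \cite{WWZ}. For the functions considered there $P$ is convex and nonnegative, so \eqref{c1} is automatic. The subspace mentioned above is $\{P=0\}$, and it is a hyperplane exactly when $P=c(v\cdot t)^\ell$. Finite type prevents the Taylor series from being a series in $v\cdot t$.
\item[(2)] For an admissible pair the norm of $H$ is bounded independently of $\varphi$. For an inadmissible pair $H$ is unbounded for some flat $\varphi\in C^\infty$. See Lemma \ref{red}.
\item[(3)] As in the classical case $\varphi=0$, one cannot replace $L\log L$ by $L(\log L)^\alpha$ with $\alpha<1$. Take $\Omega=|\omega_1|^{-1}\log^{-2}(2/|\omega_1|)$, and add a bounded function to obtain the required cancellation. For $\varphi=0$ the multiplier at $\eta e_1$ has real part $\int\Omega\log\min(\eta,|\omega_1|^{-1})\,d\omega+O(1)$, which tends to infinity with $\eta$.
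\end{itemize}
\end{remarks}

\begin{examples}
Let $n=3$ and $t=(x,y)$.
\begin{itemize}
\item[(1)] For $\psi=xy$ the kernel $xy/|t|^4$ is not allowed. The kernel $x/|t|^3$ is allowed, although it has nonzero mean on every quadrant.
\item[(2)] For $\psi=x^2y^2$ and $\psi=(x^2-y^2)^2+x^5$ every $K$ is allowed.
\item[(3)] For $\psi=y^2-x^3$ and $\psi=y+x^2$ the condition is \eqref{c2} with $v=(0,1)$.
\end{itemize}
\end{examples}

Among convex non-flat functions, only those whose Taylor series is a series in $v\cdot t$ remain. For these \eqref{c2} need not suffice. Set
$$
Q_\pm(u,\xi)=\frac{2}{|S|}\,\sup_{c\in\R}\Big|\Big\{\frac t{|t|}:\ |t|\le1,\ \psi(t)=u,\ \pm v\cdot t>0,\ |\xi\cdot t-c|\le1\Big\}\Big| .
$$
This is the largest fraction of a hemisphere subtended by a part of the level surface that lies in a slab normal to $\xi$ of width $2/|\xi|$.

\begin{theorem}\label{T3}
Suppose $\psi$ is convex in the unit ball, $\nabla\psi(0)=0$, and the Taylor series of $\psi$ is a nonzero power series in $v\cdot t$. Then $(\psi,K)$ is admissible for every smooth $K$ satisfying \eqref{c2} if and only if, for both signs,
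\begin{equation}\label{slab}
\sup_{\xi\in\R^d}\int_0^1Q_\pm(u,\xi)\big(1-Q_\pm(u,\xi)\big)\frac{du}u<\infty .
\end{equation}
\end{theorem}

\begin{examples}
Let $\psi(x,y)=y^2+g(x)$ with $g$ smooth, convex and flat at $0$. Condition \eqref{slab} holds if $g(x)=e^{-1/x^2}$ near $0$. It fails if $g$ vanishes exactly for $x\le0$. Both statements are checked in the appendix.
\end{examples}

Our last theorem shows that Theorems \ref{T1} and \ref{T2} cover every case in which the Taylor series of $\psi$ decides the question. It also shows that a flat convex function can fail for every kernel we prescribe, even when its level sets are almost perfectly round.

\begin{theorem}\label{T4}
Let $K\ne0$.
\begin{itemize}
\item[(a)] Suppose \eqref{c2} holds, and let $F$ be any formal power series in $v\cdot t$ without constant term. There are smooth functions $\psi_0,\psi_1$, both with Taylor series $F$, such that $(\psi_0,K)$ is admissible and $(\psi_1,K)$ is not.
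\item[(b)] There is a smooth flat function $\psi$, convex near the origin, such that $(\psi,K)$ is not admissible, although the level sets of $\psi$, dilated to unit size, converge to $S$ in $C^\infty$ faster than any power of their diameter.
\end{itemize}
\end{theorem}

For flat $\psi$, and for non-convex smooth $\psi$ whose Taylor series is a series in $v\cdot t$, we have no geometric characterization. In those cases we have only the analytic criterion of Lemma \ref{red}.

Section 2 contains that lemma and two model cases. Theorems \ref{T1} and \ref{T2} are proved in section 3, Theorem \ref{T3} in section 4 and Theorem \ref{T4} in section 5.

The use of $|\psi|^{1/\ell}$ as a variable of integration comes from \cite{WWZ}. Where that paper relies on Schulz's normal form and on the curvature of individual level surfaces, we average across level surfaces with the Cauchy--Schwarz inequality. For radial functions this device goes back to \cite{F} and \cite{DR}. The splitting of $\Omega$ by size is of the kind used in \cite{AP}. Condition \eqref{slab} is a relative of the cap conditions in \cite{BNW}, \cite[Theorem 5]{WWZ} and \cite{SW}.

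\section{A Reduction and Two Special Cases}

Define
$$
\N(\xi)=\sup_b\Big|\int_{|t|\le1}b(\psi(t))e^{i\xi\cdot t}K(t)\,dt\Big|,
$$
where $b$ runs over the Borel functions on $\R$ with $|b|\le1$ that vanish near $0$. Thus $\N(\xi)$ is the total variation on $\R\setminus\{0\}$ of the image $\nu_\xi$ of $1_{|t|\le1}e^{i\xi\cdot t}K(t)\,dt$ under $\psi$.

\begin{lemma}\label{red}
If $\sup\N<\infty$, then $\|H\|_{L^2\to L^2}\le C_K+2\sup\N$ for every $\varphi$. If $\sup\N=\infty$, then $H$ is unbounded on $L^2$ for some $\varphi\in C^\infty$ which is flat at $0$.
\end{lemma}

\begin{proof}
Up to a reflection, the multiplier of $H$ is the continuous function
$$
m(\xi,\gamma)=\int_{|t|\le1}\big(e^{i\xi\cdot t+i\gamma\varphi(\psi(t))}-1\big)K(t)\,dt .
$$
Since $\Omega\in L\log L$, the Fourier transforms of the truncations of $K$ are uniformly bounded \cite{CZ}, so $|m(\xi,0)|\le C_K$. Also
\begin{equation}\label{diff}
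m(\xi,\gamma)-m(\xi,0)=\int(e^{i\gamma\varphi(s)}-1)\,d\nu_\xi(s),
\end{equation}
and the integral converges absolutely because $\varphi(\psi(t))=O(|t|)$. This gives the first assertion.

Suppose $\sup\N=\infty$. For $\delta>0$ the variation of $\nu_\xi$ on $\{|s|\ge\delta\}$ is at most $A(\delta)=\int_{|t|\le1,\,|\psi|\ge\delta}|K|<\infty$. Hence $|\nu_\xi(E)|$ is unbounded as $\xi$ varies and $E$ runs over the compact subsets of $\{0<|s|<\delta\}$. Approximating $1_E$ by smooth functions, we can choose inductively $\delta_k\downarrow0$, frequencies $\xi_k$, and real $\chi_k\in C_c^\infty(\{\delta_{k+1}<|s|<\delta_k\})$ with $0\le\chi_k\le1$ and
$$
\Big|\int(e^{i\pi\chi_k}-1)\,d\nu_{\xi_k}\Big|\ge k+2A(\delta_k).
$$
Choose a decreasing sequence $c_j>0$ with $c_j\|\chi_j\|_{C^j}\le2^{-j}$ and $c_jA(\delta_{j+1})\le2^{-j}c_{j-1}$. Then $\varphi=\sum c_j\chi_j$ is smooth and flat at $0$. At $(\xi_k,\pi/c_k)$, the part of \eqref{diff} with $|s|\ge\delta_k$ is at most $2A(\delta_k)$. The part with $|s|\le\delta_{k+1}$ is at most $\pi c_k^{-1}\sum_{j>k}c_jA(\delta_{j+1})\le\pi$. So $|m(\xi_k,\pi/c_k)|\ge k-\pi-C_K$.
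\end{proof}

The origin of the cancellation conditions is easy to see when $d=2$ and $K$ is smooth. For $\psi=xy$, use the coordinates $t=\pm\lambda\theta_\sigma(\tau)$, where $\theta_\sigma(\tau)=(e^\tau,\sigma e^{-\tau})$ and $\sigma=\pm1$. Then
$$
\N(\xi)=2\sum_{\sigma}\int_0^1\Big|\sum_\pm\int_\R e^{\pm i\lambda\xi\cdot\theta_\sigma(\tau)}K(\pm\theta_\sigma(\tau))\,d\tau\Big|\frac{d\lambda}\lambda+O(1).
$$
The inner sum is $O((\lambda|\xi|)^{-1/2})$ by van der Corput's lemma. It also equals $\frac12\int_{S\cap\{\sigma xy>0\}}\Omega+O(\lambda|\xi|)$. So $\N$ is bounded exactly when \eqref{c1} holds.

For $\psi=y$ we get instead
$$
\N(\xi)=\sum_\pm\int_0^1\Big|\int_\R e^{i\lambda\xi_1z}K(z,\pm1)\,dz\Big|\frac{d\lambda}\lambda+O(1),
$$
which is bounded exactly when \eqref{c2} holds. Here $\xi_2$ has disappeared. A perturbation of $\psi$ brings it back, and this is why the higher order terms matter in Theorem \ref{T2}.

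\section{Proof of Theorems \ref{T1} and \ref{T2}}

Constants may depend on $\psi$ and $K$, but never on $\xi$. We use the following sublevel set estimate, see \cite{RS}. For each $D$ there is $\delta>0$ such that every homogeneous polynomial $p\neq0$ of degree $D$ satisfies
\begin{equation}\label{sub}
|\{\omega\in S:|p(\omega)|\le\epsilon\|p\|\}|\le C\epsilon^\delta,\qquad\epsilon>0 .
\end{equation}
Here $\|p\|$ is the sum of the absolute values of the coefficients.

We may assume $\max_S|P|=1$. In the setting of Theorem \ref{T2} we may assume $P=y^\ell$, where $t=(x,y)\in\R^{d-1}\times\R$. By the \emph{chambers} we mean the nonempty sets among $S\cap\{\pm P>0\}$ in Theorem \ref{T1}, and the two hemispheres $S\cap\{\pm y>0\}$ in Theorem \ref{T2}. Each of \eqref{c1} and \eqref{c2} says that $\int_U\Omega=0$ for every chamber $U$.

Let $\sigma=\sigma_U$ be the sign of $P$ on $U$. For $\omega\in U$ put
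$$
\theta=|P(\omega)|^{-1/\ell}\omega,\qquad W=|\theta|^{\ell+1}\ge1 .
$$
By \eqref{sub}, some positive power of $W$ is integrable on $S$. Young's inequality then gives
\begin{equation}\label{log}
\int_S|\Omega|\log(2+|\Omega|+W)\,d\omega<\infty .
\end{equation}

We first parametrize the level surfaces. Write $\psi(r\omega)=r^\ell(P(\omega)+r\psi^*(r,\omega))$ with $\psi^*$ smooth. With $\tilde s=Ws$, the equation $\psi(s\theta)=\sigma\lambda^\ell$ becomes
$$
W\lambda=\tilde s\,\big(1+\sigma\tilde s\,\psi^*(\tilde s|\theta|^{-\ell},\omega)\big)^{1/\ell}.
$$
The right side has derivative $1$ at $\tilde s=0$. On a fixed interval its derivatives of each order are bounded uniformly in $\omega$. Hence there is a small $c_0>0$ such that for $0\le\lambda\le c_0/W$ we have a solution $s=s(\lambda,\omega)$ with $s|\theta|\le1$ and
\begin{equation}\label{s}
s(0,\omega)=0,\quad \partial_\lambda s(0,\omega)=1,\quad \tfrac12\le\partial_\lambda s\le2,\quad|\partial_\lambda^js|\le C_jW^{j-1}.
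\end{equation}
Set $T(\lambda,\omega)=s(\lambda,\omega)\theta$ and
$$
I_U(\lambda,\xi)=\int_{U\cap\{W\lambda\le c_0\}}e^{i\xi\cdot T(\lambda,\omega)}\Omega(\omega)\,d\omega .
$$

Write the integral defining $\N$ in polar coordinates. On the ray through $\omega$, the part beyond $T(c_0/W,\omega)$ has $dr/r$ measure $O(\log 2W)$. On the rest $dr/r=(1+O(W\lambda))\,d\lambda/\lambda$. By \eqref{log}, the integral equals
$$
\sum_U\int_0^1b(\sigma_U\lambda^\ell)I_U(\lambda,\xi)\frac{d\lambda}\lambda+O(1),
$$
uniformly in $b$ and $\xi$. Therefore
\begin{equation}\label{N}
\N(\xi)=\sum_{\sigma=\pm1}\int_0^1\Big|\sum_{U:\,\sigma_U=\sigma}I_U(\lambda,\xi)\Big|\frac{d\lambda}\lambda+O(1).
\end{equation}

\subsection*{Necessity}
As $\lambda\to0$, $I_U(\lambda,0)\to\int_U\Omega$. So $\N(0)<\infty$ implies \eqref{c1}. This settles Theorem \ref{T1}, and also Theorem \ref{T2} for odd $\ell$.

Let $P=y^\ell$ with $\ell$ even, and put $A=\int_{S\cap\{y>0\}}\Omega$. For $\xi=(0,\eta)$, \eqref{s} gives $\xi\cdot T=\pm\eta\lambda+O(W\eta\lambda^2)$ on the two hemispheres. Thus, for $\eta^{-1}\le\lambda\le\eta^{-2/3}$,
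$$
\Big|\sum_UI_U(\lambda,\xi)-2iA\sin\eta\lambda\Big|\le C\int_S|\Omega|\min(1,W\eta^{-1/3})\,d\omega .
$$
The right side tends to $0$ as $\eta\to\infty$. By \eqref{N}, $\N(\xi)\ge(c|A|-o(1))\log\eta$ with $c>0$, so admissibility forces $A=0$.

\subsection*{Sufficiency}
If $\psi$ is analytic and its Taylor series is a series in $y$, then $\psi=g(y)$ near the origin. We absorb $g$ into $\varphi$. So it is enough to treat three cases:
\begin{itemize}
\item[(A)] $P$ is as in Theorem \ref{T1};
\item[(B)] $P=y^\ell$ and the Taylor series of $\psi$ is not a series in $y$;
\item[(C)] $\psi=y$.
\end{itemize}
Fix a chamber $U$ with $\int_U\Omega=0$. By \eqref{N} and Lemma \ref{red} it suffices to prove
\begin{equation}\label{goal}
\int_0^1|I_U(\lambda,\xi)|\frac{d\lambda}\lambda\le C .
\end{equation}
The next lemma is the only place where the three cases differ.

\begin{lemma}\label{phase}
There are integers $N,M\ge1$, a number $0<\delta\le1$, and a normed space $V$ of real functions on $U$ with the following properties. For $a\in V\setminus\{0\}$, $c\in\R$ and $\epsilon>0$,
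\begin{equation}\label{V}
|a|\le W^M\|a\|,\qquad|\{\omega\in U:|a(\omega)-c|\le\epsilon\|a\|\}|\le C\epsilon^\delta .
\end{equation}
For each $\xi$ there are $a_1,\dots,a_N\in V$ and a real polynomial $p$ such that
$$
\xi\cdot T(\lambda,\omega)=p(\lambda)+\sum_{j=1}^N\lambda^ja_j(\omega)+E(\lambda,\omega),
$$
where, with $R(\lambda)=\sum_j\|a_j\|\lambda^j$,
\begin{equation}\label{E}
|\lambda^k\partial_\lambda^kE|\le CW^M\lambda R(\lambda),\qquad k=0,1,2,\quad\lambda\le c_0/W .
\end{equation}
\end{lemma}

\begin{proof}
Let $P_k$ be the term of degree $k$ in the Taylor series of $\psi$. The Taylor series $\sum_{j\ge1}q_j(\theta)\lambda^j$ of $s(\lambda,\omega)$ is the formal inverse of
\begin{equation}\label{formal}
\lambda=s\Big(1+\sigma\sum_{k\ge1}P_{\ell+k}(\theta)s^k\Big)^{1/\ell}.
\end{equation}
So $q_1=1$ and each $q_j$ is a polynomial in $\theta$. We shall take $a_j$ to be $q_j(\theta)\,\xi\cdot\theta$ minus a constant. Then \eqref{s} and Taylor's theorem give $|\lambda^k\partial^k_\lambda E|\le CW^{N+1}|\xi|\lambda^{N+1}$. Thus \eqref{E} holds, for $M$ large, provided that $E=0$ or
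\begin{equation}\label{norm}
|\xi|\le C\sum_{j\le N}\|a_j\| .
\end{equation}

In case (A) take $N=1$ and $V=\{\zeta\cdot\theta:\zeta\in\R^d\}$, normed by $|\zeta|$, and let $a_1=\xi\cdot\theta$. Only the second part of \eqref{V} needs proof. Let $|\zeta|=1$ and $\epsilon\le1$. If $|\zeta\cdot\theta-c|\le\epsilon$, then $|\zeta\cdot\omega-c|P(\omega)|^{1/\ell}|\le\epsilon$, and so
$$
|(\zeta\cdot\omega)^\ell-\sigma c^\ell P(\omega)|\le C\epsilon .
$$
The polynomials $(\zeta\cdot t)^\ell$ with $|\zeta|=1$ form a compact set disjoint from the line $\R P$. Hence $\|(\zeta\cdot t)^\ell-\sigma c^\ell P\|$ is bounded below uniformly in $\zeta$ and $c$, and \eqref{sub} applies.

In cases (B) and (C) we have $\theta=(z,\pm1)$, where $z=x/|y|\in\R^{d-1}$. Let $V$ consist of the polynomials in $z$ of degree at most $D$ with no constant term, normed by the sum of the absolute values of the coefficients. Here $D$ is chosen large once $N$ is fixed. The function $y^D(a(x/|y|)-c)$ agrees on $U$ with a homogeneous polynomial of norm at least $\|a\|$, and $|y|\le1$ there. So \eqref{V} follows from \eqref{sub}. Let $a_j$ be $q_j(\theta)\,\xi\cdot\theta$ minus its value at $z=0$.

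In case (C), $s=\lambda$, so $N=1$ gives $E=0$. In case (B) some $q_N$ depends on $z$. Otherwise the series \eqref{formal} would be independent of $z$, and by homogeneity every $P_k$ would be a multiple of $y^k$. Write $\xi=(\xi',\eta)$. If $a_1=0$, then $\xi'=0$. If also $a_N=0$, then $\eta q_N$ is constant, so $\eta=0$. The linear map $\xi\mapsto(a_1,a_N)$ is therefore injective, which proves \eqref{norm}.
\end{proof}

\begin{lemma}\label{osc}
Let $L\ge2$. Let $g$ be a function on $U$ with $\int g=0$, $|g|\le L$, and $g=0$ where $W>L$. Put $J(\lambda)=\int_Ue^{i\xi\cdot T(\lambda,\omega)}g(\omega)\,d\omega$. Then, with $C$ independent of $L$, $g$ and $\xi$,
$$
\int_0^{c_0/L}|J(\lambda)|\frac{d\lambda}\lambda\le C\big(\|g\|_1\log L+L^{-1}\big).
$$
\end{lemma}

\begin{proof}
We may replace the phase by $\Phi=\sum\lambda^ja_j+E$. If all $a_j$ vanish, then $\Phi=0$ and $J=0$. Otherwise $R>0$ and $2R(\rho)\le R(2\rho)\le2^NR(\rho)$. For $\rho=2^{-k}c_0/L$, $k\ge1$, let $J_\rho=\int_\rho^{2\rho}|J|\,d\lambda/\lambda$. Since $\int g=0$ and $|\Phi|\le CL^MR(\lambda)$ where $W\le L$,
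\begin{equation}\label{low}
J_\rho\le\|g\|_1,\qquad J_\rho\le CL^{M+1}R(\rho).
\end{equation}

Call $\rho$ regular if one of the numbers $\|a_j\|\rho^j$ is at least $N^22^{N+1}$ times each of the others. The number of irregular $\rho$ is bounded in terms of $N$. We claim that if $\rho$ is regular and $R=R(\rho)\ge1$, then
\begin{equation}\label{high}
J_\rho\le CL^{M+1}\big(R^{-\delta/12}+\rho^{\delta/2}\big).
\end{equation}
Let $\Psi(u,\omega)=\Phi(\rho u,\omega)$ for $1\le u\le2$. Where $W\le L$, Lemma \ref{phase} gives
$$
\partial_u\Psi=A_u+O(L^M\rho R),\qquad\partial_u^2\Psi=O(L^MR),\qquad A_u=\sum_jju^{j-1}\rho^ja_j\in V .
$$
Regularity gives $\|A_u\|\ge R/2N$.

Cut $[1,2]$ into intervals of equal length $h$, with $\frac12R^{-2/3}\le h\le R^{-2/3}$. On one of them, $[u_0,u_0+h]$, put $B=\partial_u\Psi(u_0,\cdot)$. Then
$$
\Psi(u_0+\tau,\omega)=\Psi(u_0,\omega)+\tau B(\omega)+O(L^MR^{-1/3}).
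$$
Discard the error, apply the Cauchy--Schwarz inequality in $\tau$, and expand the square. The mean of $|J(\rho u)|$ over the interval is then at most
$$
CL^{M+1}R^{-1/3}+L\Big(\iint_{W(\omega),W(\omega')\le L}\min\Big(1,\frac2{h|B(\omega)-B(\omega')|}\Big)d\omega\,d\omega'\Big)^{1/2}.
$$
Where $|B(\omega)-B(\omega')|\ge R^{5/6}$, the integrand is at most $4R^{-1/6}$. Elsewhere
$$
|A_{u_0}(\omega)-A_{u_0}(\omega')|\le CL^M(R^{-1/6}+\rho)\|A_{u_0}\| .
$$
For fixed $\omega'$, \eqref{V} shows that this holds on a set of measure at most $CL^{M\delta}(R^{-1/6}+\rho)^\delta$. This proves \eqref{high}.

Let $A=12(M+2)/\delta$. The terms with $R(\rho)\le L^{-A}$ sum to $O(1/L)$ by \eqref{low}. The regular terms with $R(\rho)\ge L^A$ and $\rho\le L^{-A}$ sum to $O(1/L)$ by \eqref{high}. There remain $O(\log L)$ terms, each at most $\|g\|_1$.
\end{proof}

We can now prove \eqref{goal}. Fix a closed cap $\Delta\subset U$. For $k\ge1$ let
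$$
U_k=\{\omega\in U:2^{k-1}\le\max(|\Omega|,W)<2^k\},\qquad g_k=\Omega1_{U_k}-\frac{1_\Delta}{|\Delta|}\int_{U_k}\Omega .
$$
Since $\int_U\Omega=0$, we have $\sum g_k=\Omega1_U$ in $L^1$. By \eqref{log}, $\sum k\|g_k\|_1<\infty$. Each $g_k$ satisfies the hypotheses of Lemma \ref{osc} with $L=L_k=C_02^k$, for a fixed $C_0$.

The contribution of $g_k$ to $I_U(\lambda,\xi)$ is the function $J$ of that lemma when $\lambda\le c_0/L_k$. For larger $\lambda$ it is at most $\|g_k\|_1$. So the left side of \eqref{goal} is at most $C\sum_k(k\|g_k\|_1+2^{-k})<\infty$. This completes the proof of Theorems \ref{T1} and \ref{T2}.\qed

\section{Proof of Theorem \ref{T3}}

Extend $\Omega$ to be homogeneous of degree $0$. In the coordinates $(z,\pm1)$, the normalized measure on a hemisphere is
$$
d\mu=c_d(1+|z|^2)^{-d/2}dz,\qquad z\in\R^{d-1},
$$
and $\mu\{|z|>r\}\le C/r$. For a real function $f$ on $\R^{d-1}$ set
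$$
Q(f)=\sup_c\mu\{|f-c|\le1\},\qquad G(f)=Q(f)(1-Q(f)).
$$
The next two lemmas compare $G(f)$ with oscillatory integrals when $f$ is convex or concave.

\begin{lemma}\label{upper}
If $\Omega$ is smooth, $\int\Omega(z,1)\,d\mu=0$, and $f$ is convex or concave, then
$$
\Big|\int e^{if(z)}\Omega(z,1)\,d\mu\Big|\le C_\Omega\sum_{k\in\mathbb Z}2^{-|k|}G(2^kf).
$$
\end{lemma}

\begin{proof}
We may assume $f$ is convex. Write $Q_k=Q(2^kf)$ and $G_k=G(2^kf)$, and denote the left side by $I$. We shall show that
\begin{equation}\label{two}
I\le C\sum_{k\ge0}2^{-k}Q_{-k}\qquad\text{and}\qquad I\le C\sum_{k\ge0}2^{-k}(1-Q_k).
\end{equation}

For the first bound we use a theorem of Borell \cite{Bo}. Since the density of $\mu$ raised to the power $-1/d$ is convex on $\R^{d-1}$,
$$
\mu((1-\tau)A+\tau B)^{-1}\le(1-\tau)\mu(A)^{-1}+\tau\mu(B)^{-1},\qquad0\le\tau\le1,
$$
for convex sets $A,B$ of positive measure. Let $X$ be convex with $\mu(X)=1/u_0>0$. For $u>u_0$ put
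$$
f^*(u)=\min\{s:\mu(X\cap\{f\le s\})\ge1/u\}.
$$
This function is nonincreasing, and it is convex by Borell's inequality. Its distribution under $du/u^2$ is that of $f$ under $1_X\mu$. In particular $\int_Xe^{if}d\mu=\int_{u_0}^\infty e^{if^*}du/u^2$.

For $j\ge0$ let $\Delta_j=(2^ju_0,2^{j+1}u_0]$. Let $m_j=\int_{\Delta_{j+1}}du/u^2$, and let $L_j$ be the oscillation of $f^*$ on $\Delta_{j+1}$. On $\Delta_j$ the derivative of $f^*$ is monotone, and it is at least $L_j/|\Delta_{j+1}|$ in absolute value. By van der Corput's lemma, $\Delta_j$ contributes at most $Cm_j\min(1,1/L_j)$.

Group the indices $j$ according to the least $k\ge0$ with $L_j\le2^k$. In the $k$th group $m_j\le Q_{-k}$. Since the $m_j$ decrease geometrically, their sum over the group is at most $2Q_{-k}$. Hence, uniformly in $X$,
$$
\Big|\int_Xe^{if}d\mu\Big|\le C\sum_{k\ge0}2^{-k}Q_{-k}.
$$

Now $\Omega$ is a superposition, with finite total mass, of indicator functions of convex cones. To see this, use a partition of unity to assume that $\Omega$ is supported in a small cap with centre $e$. Central projection onto the plane $t\cdot e=1$ turns $\Omega$ into a $C_c^\infty$ function of $w\in\R^{d-1}$. This function is the integral of $\partial_1\cdots\partial_{d-1}\Omega(w')$ against the indicators of the orthants $\{w\ge w'\}$, and orthants correspond to convex cones. The sections of these cones by $y=1$ are convex, so the first bound in \eqref{two} follows.

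For the second bound let $c$ be a median of $f$. An interval carrying more than half of the distribution of $f$ contains $c$. Therefore $\mu\{|f-c|>2^{1-k}\}\le2(1-Q_k)$. Since $\Omega(z,1)$ has mean zero,
$$
I\le C\int\min(1,|f-c|)\,d\mu\le C\sum_{k\ge0}2^{-k}\mu\{|f-c|>2^{1-k}\},
$$
as required.

Finally, $Q_k/2\le Q_{k+1}\le Q_k$. So if $Q_{j}\le\frac12<Q_{j-1}$, then $G_j\ge\frac3{16}$. If $Q_0\le\frac12$, it follows that $Q_{-k}\le6\sum_{j=0}^kG_{-j}$ for $k\ge0$, and we use the first bound in \eqref{two}. If $Q_0>\frac12$, it follows that $1-Q_k\le6\sum_{j=0}^kG_j$, and we use the second.
\end{proof}

Fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Fix a finite family $\mathcal D$ of balls of radius $1/16$ in $\R^{d-1}$, including $D_0=B(0,1/16)$, such that every ball of radius $1/2$ in $B(0,2)$ contains one of them. For $D\in\mathcal D$ choose an even $\Omega_D\in C^\infty(S)$ with mean zero on each hemisphere and with $\Omega_D(z,1)=1$ for $z\notin D$.

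\begin{lemma}\label{lower}
If $f$ is convex or concave, then
$$
G(f)\le2\sum_{D\in\mathcal D}\sum_{k=1}^2\sup_c\Big|\int\chi(k(f-c))\,\Omega_D(z,1)\,d\mu\Big| .
$$
\end{lemma}

\begin{proof}
Assume $f$ is convex, and choose $c$ with $\mu\{|f-c|\le1\}\ge Q(f)/2$. If $|f-c|\ge2$ on some $D\in\mathcal D$, then
$$
\int\chi(f-c)\Omega_D\,d\mu=\int\chi(f-c)\,d\mu\ge Q(f)/2
$$
and we are done.

Otherwise every ball of radius $1/2$ in $B(0,2)$ meets $\{|f-c|<2\}$. Then $f<c+2$ on the closed unit ball, for if not, $f\ge c+2$ on a half-space containing such a ball. Also $f(0)>c-6$, for if not, $f\le c-2$ on $B(0,1/2)$. Convexity now gives $|f(z)-f(0)|\le8|z|$ for $|z|\le1$. So $\Theta=\chi(2(f-f(0)))$ equals $1$ on $D_0$, and
$$
-\int\Theta\,\Omega_{D_0}\,d\mu=\int(1-\Theta)\Omega_{D_0}\,d\mu=\int(1-\Theta)\,d\mu\ge1-Q(f).\qedhere
$$
\end{proof}

We turn to the theorem. Here $\ell$ is even and we may take $P=y^\ell$. The function $\psi(x,y)-\psi(0,y)$ is flat at the origin. Let $\lambda\le\lambda_0$ be small. In the region $|x|\le\lambda^{3/4}$, $\lambda/2\le\pm y\le2\lambda$, we have $\psi=y^\ell+O(\lambda^{\ell+1})$ and $\pm\partial_y\psi\sim\lambda^{\ell-1}$, while $\nabla_x\psi$ is smaller than any power of $\lambda$. So the surface $\psi=\lambda^\ell$ is there a graph $y=Y_\pm(x,\lambda)$, with
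\begin{equation}\label{Y}
Y_\pm=\pm\lambda+O(\lambda^2),\qquad|\nabla_xY_\pm|\le\lambda^2 .
\end{equation}
The functions $\pm Y_\pm$ are concave in $x$. Extend them to all $x$ as the infimum of their tangent planes; this preserves the gradient bound. Put
$$
f_\pm(z)=\xi\cdot\big(\lambda z,Y_\pm(\lambda z,\lambda)\big),\qquad Z=\{|z|\le\lambda^{-1/4}\}.
$$
Each $f_\pm$ is convex or concave, and depends linearly on $\xi$.

For $z\in Z$ the point $(\lambda z,Y_\pm)$ has the direction of $(\kappa(z),\pm1)$, where $\kappa(z)=\lambda z/|Y_\pm|$. By \eqref{Y}, $\kappa(0)=0$ and $D\kappa=\mathrm{Id}+O(\lambda)$. Thus $\kappa$ is a diffeomorphism of $Z$ onto a set containing $\frac12Z$. It changes the density of $\mu$ by a factor $1+O(\lambda)$, and it changes a smooth $\Omega$ by $O(\lambda)$. By convexity, each ray from the origin meets the level surface at most once in the unit ball. Also, the directions with $W\lambda>c_0$ have measure $O(\lambda^{1/(\ell+1)})$. Consequently, for some $\delta>0$ and uniformly in $\xi$,
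\begin{gather*}
Q_\pm(\lambda^\ell,\xi)=Q(f_\pm)+O(\lambda^\delta),\qquad\sum_UI_U(\lambda,\xi)=\tfrac12|S|\,J_\Omega(\lambda,\xi)+O(\lambda^\delta),\\
\text{where}\quad J_\Omega(\lambda,\xi)=\sum_\pm\int e^{if_\pm(z)}\Omega(z,\pm1)\,d\mu .
\end{gather*}
So \eqref{slab} is equivalent to
\begin{equation}\label{G}
\sup_\xi\int_0^{\lambda_0}G(f_\pm)\frac{d\lambda}\lambda<\infty .
\end{equation}
By \eqref{N} and Lemma \ref{red}, admissibility for a smooth $K$ is equivalent to
\begin{equation}\label{J}
\sup_\xi\int_0^{\lambda_0}|J_\Omega(\lambda,\xi)|\frac{d\lambda}\lambda<\infty .
\end{equation}

Multiplying $f_\pm$ by $2^k$ amounts to multiplying $\xi$ by $2^k$. Hence Lemma \ref{upper}, applied on each hemisphere, shows that \eqref{G} and \eqref{c2} imply \eqref{J}.

Conversely, assume \eqref{J} for all the $\Omega_D$. We prove \eqref{G} for $f_+$; the other sign is symmetric. Let $\xi=(\xi',\eta)\ne0$, so that $|\nabla f_\pm-\lambda\xi'|\le|\eta|\lambda^3$. There are three ranges of $\lambda$.

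\emph{First, let $|\xi'|\ge2|\eta|\lambda^2$.} The derivative of $f_+$ in the direction of $\xi'$ is at least $\lambda|\xi'|/2$, so $Q(f_+)\le C/(\lambda|\xi'|)$. Also $|\nabla f_+|\le2\lambda|\xi'|$, so $1-Q(f_+)\le C\lambda|\xi'|$. This range contributes $O(1)$ to \eqref{G}.

In the other two ranges $|\xi'|<2|\eta|\lambda^2$, and then $f_\pm=\pm\eta\lambda+O(|\eta|\lambda^2)$ on $Z$.

\emph{Second, let $|\eta|\lambda\le5$.} If $\lambda_0$ is small, $|f_+-\eta\lambda|\le1$ on $Z$. So $G(f_+)\le C\lambda^{1/4}$.

\emph{Third, let $|\eta|\lambda>5$.} The sets $f_+(Z)$ and $f_-(Z)$ are more than $4$ apart. So for any $c$ and $k=1,2$, one of the two functions $\chi(k(f_\pm-c))$ vanishes on $Z$. By Fourier inversion,
\begin{align*}
\Big|\int\chi(k(f_+-c))\Omega_D(z,1)\,d\mu\Big|
&\le\Big|\sum_\pm\int\chi(k(f_\pm-c))\Omega_D(z,\pm1)\,d\mu\Big|+C\lambda^{1/4}\\
&\le\int_\R|\hat\chi(\tau)|\,|J_{\Omega_D}(\lambda,k\tau\xi)|\,d\tau+C\lambda^{1/4}.
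\end{align*}
The last expression does not depend on $c$, and its integral against $d\lambda/\lambda$ is bounded by \eqref{J}. Lemma \ref{lower} now gives \eqref{G}, and Theorem \ref{T3} is proved.\qed

\section{Proof of Theorem \ref{T4}}

\subsection*{Part (a)}
Let $v\cdot t=y$. Choose a real $g\in C^\infty(\R)$ with Taylor series $F$ and with $g'\ne0$ away from $0$. For $F\ne0$ this is possible by Borel's theorem, and for $F=0$ we take $g(u)=e^{-1/|u|}\operatorname{sgn}u$. Since $(y,K)$ is admissible by Theorem \ref{T2}, so is $(\psi_0,K)$ with $\psi_0=g(y)$.

As $\Omega\ne0$, there is a closed cap $\Delta$ disjoint from $\{y=0\}$ with $\int_\Delta\Omega\ne0$. We may assume $\epsilon_0=\min_\Delta y>0$. Let $\beta\ge0$ be a smooth function on $S$ whose zero set is $\Delta$, and put
$$
h(t)=e^{-1/|t|}\beta(t/|t|),\qquad u(t)=y+h(t),\qquad\psi_1=g(u).
$$
We take $\beta$ so small that $|\nabla h|\le\frac12$ in the unit ball. Since $h$ is flat, $\psi_1$ has Taylor series $F$.

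For $0<\epsilon<\epsilon_0$ define $b(g(s))=e^{-i\eta s}$ for $\epsilon\le s\le\epsilon_0$, and let $b=0$ off $g([\epsilon,\epsilon_0])$. Consider
$$
\int_{|t|\le1}b(\psi_1(t))e^{i\eta y}K(t)\,dt .
$$
The region where $b(\psi_1)\ne0$ does not depend on $\eta$ and stays away from the origin. Where $u>0$ the phase is $-\eta h$, and $\nabla h\ne0$ wherever $h>0$. If the region has a part with $u<0$, the phase there is $\eta(y-\iota(u))$, where $\iota(u)>0$ is defined by $g(\iota(u))=g(u)$. Since $\iota'<0$, we have $\partial_y(y-\iota(u))\ge1$.

By the Riemann--Lebesgue lemma, only the cone $\{h=0\}$ contributes as $\eta\to\infty$. The integral therefore tends to $\log(\epsilon_0/\epsilon)\int_\Delta\Omega$. As $\epsilon$ is arbitrary, $\sup\N=\infty$, and Lemma \ref{red} applies.

\subsection*{Part (b)}
Choose a real $\beta\in C^\infty(S)$ with $|\beta|\le1$ and $\int\Omega\beta\ne0$. Let
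$$
a(u)=\tfrac1{10}\,u\,e^{-1/u}\sin(e^{1/u}),\qquad0<u\le1 .
$$
Then $|ua'(u)|\le\frac12$ and $\int_0^\epsilon|a'|=\infty$ for every $\epsilon>0$. The equation
$$
r=u\exp(a(u)\beta(\omega))
$$
defines a smooth function $u(r\omega)\sim r$ in a punctured neighbourhood of the origin. It satisfies $|\nabla u|\ge c>0$ and $|\partial^\alpha u|\le e^{C_\alpha/u}$. Its level sets, dilated by $1/u$, are the surfaces $r=\exp(a(u)\beta(\omega))$, and these converge to $S$ as claimed.

In particular, for small $u$ the Hessian $D^2u$ is bounded below by a positive constant on the tangent spaces of the level sets. It follows that $D^2u+\Lambda\,\nabla u\otimes\nabla u\ge0$ whenever $\Lambda\ge e^{C/u}$, for a fixed large $C$.

Let $g(u)=\exp(-\exp(u^{-2}))$, and put $\psi=g(u)$ near the origin. Then $\psi$ is smooth and flat at $0$. It is convex near $0$, because $g'>0$ and $g''/g'\ge\exp(u^{-2})$ for small $u$. Finally $dr/r=(u^{-1}+a'(u)\beta(\omega))\,du$. So, for small $\epsilon$ and $b$ supported in $(0,g(\epsilon)]$,
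$$
\int_{u\le\epsilon}b(\psi(t))K(t)\,dt=\Big(\int_S\Omega\beta\,d\omega\Big)\int_0^\epsilon b(g(u))a'(u)\,du .
$$
Hence $\N(0)=\infty$, and $(\psi,K)$ is not admissible.\qed

\section{Appendix}

We check the examples following Theorem \ref{T3}. Let $\psi=y^2+g(x)$. By symmetry we need only consider the upper sheet $Y=(\lambda^2-g(x))^{1/2}$.

Suppose $g$ vanishes exactly for $x\le0$. The left half of the sheet is a horizontal segment, and on the right half $Y$ is strictly decreasing. So $Q_+(u,(0,\eta))\to\frac12-O(\sqrt u)$ as $\eta\to\infty$, for each small $u$. By Fatou's lemma \eqref{slab} fails.

Suppose instead that $g$ is even and $g''$ is nondecreasing on $[0,1]$. This can be arranged when $g=e^{-1/x^2}$ near $0$. Let $\xi=(\xi_1,\eta)$. Define $x_0\in(0,1]$ by $|\eta|x_0g''(x_0)=1$, and put $x_0=1$ if there is no solution. For $|x|\le\lambda^{3/4}$ we have
$$
|Y''|\ge\frac{g''(x)}{2\lambda},\qquad|Y-\lambda|\le\frac{x^2g''(x)}\lambda .
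$$
If $\lambda>x_0$, then $|f_+''(z)|\ge\lambda/2x_0$ for $z\in Z$ with $|z|\ge x_0/\lambda$. Thus
$$
Q(f_+)\le C\big((x_0/\lambda)^{1/2}+\lambda^{1/4}\big).
$$
If $\lambda\le x_0$, then $|f_+(z)-\eta\lambda-\xi_1\lambda z|\le\frac14$ for $z\in Z$ with $|z|\le\frac12(x_0/\lambda)^{1/2}$. Thus
$$
G(f_+)\le C\Big(\min\big(\lambda|\xi_1|,(\lambda|\xi_1|)^{-1}\big)+(\lambda/x_0)^{1/2}+\lambda^{1/4}\Big).
$$
These two bounds give \eqref{G}, and hence \eqref{slab}.

\end{document}
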